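# Scaling limits of cone peeling in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convex hull peeling and the strict and weak forms of Pareto peeling all remove, at each step, the points at the apex of an empty cone from a given family. We classify the scaling limits of such processes for uniform random points in a planar convex body. The family may depend arbitrarily on the intensity $n$, provided that its cones are asymptotically half-planes. Up to fattening, every limit is deterministic and solves a parabolic equation whose coefficients are measures on the circle. For Pareto peeling, the transition between Hamilton–Jacobi motion and affine curvature flow occurs at facet size $n^{-1/3}$, where first- and second-order effects coexist. This answers questions of Bou-Rabee and Morfe. Weak Pareto peeling yields crystalline curvature flow and curve shortening flow.

## 1. Introduction

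### 1.1. Overview

Write $\nu_\theta=(\cos\theta,\sin\theta)$. A closed arc $I\subset S^1$ of length less than $\pi$, possibly a single point, determines the open cone
$$Q_I=\{z: z\cdot\nu_\theta>0\text{ for all }\theta\in I\}.$$
A *rule* is a nonempty compact family $\mathcal A$ of such arcs, and $\Delta$ denotes the length of its longest arc. The sets $x+Q_I$, $I\in\mathcal A$, are the *cones at $x$*. The peeling of a finite set $A\subset\mathbb R^2$ and its height function are
$$A_0=A,\qquad A_{j+1}=\{a\in A_j:\text{ every cone at $a$ meets }A_j\},$$
$$u_A(x)=\#\{j\ge0:\text{ every cone at $x$ meets }A_j\}.$$

The main examples come from a closed set $E=E+\pi\subset S^1$ with at least four points. Its *weak rule* consists of the points of $E$. Its *strict rule* also contains the closures of the gaps of $E$. For $E=S^1$, both give convex hull peeling.

Suppose $E$ is the set of directions perpendicular to the extreme points of the unit ball of a norm. Then the strict rule is Pareto hull peeling, and the gaps are the angles subtended by the facets. For a polygonal norm, the weak rule is peeling by weakly efficient sets.

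We determine the form of the scaling limit for arbitrary sequences of rules with $\Delta\to0$, and we identify the limit in the main cases.

### 1.2. Background

Let $X_n$ be a Poisson process of intensity $n$ in the plane. Dalal [6] showed that a random sample in a disc has order $n^{2/3}$ convex layers. Calder and Smart [5] proved that on this time scale the layers move with normal velocity $V=\kappa^{1/3}/\alpha$, where $\kappa$ is the curvature and $\alpha>0$ is a constant. We use their theorem only for discs: for convex hull peeling,
$$n^{-2/3}u_{X_n\cap B_R}(x)\to\tfrac{3\alpha}{4}\big(R^{4/3}-|x|^{4/3}\big)\quad\text{uniformly on $B_R$, in probability.}\tag{1.1}$$

Peeling by one fixed pointed cone is nondominated sorting, whose Hamilton–Jacobi limit is due to Calder, Esedoḡlu and Hero [4]. Bou-Rabee and Morfe [3] proved that Pareto peeling for a fixed norm with a facet also has a first-order limit, on the time scale $n^{1/2}$. These three papers allow nonconstant densities, while we treat uniform samples.

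In [3, Section 8.4], Bou-Rabee and Morfe ask whether letting the norm vary with $n$ can produce a limit with both first- and second-order terms. They propose two test cases: regular polygons with $k(n)$ sides, and a disc with two shrinking facets. They also raise the problem of weak peeling and solve it for the $\ell^1$ norm on rectangles [3, Section 8.3].

The earlier proofs depend on special structure. The argument of [5] uses affine invariance, and that of [3] reduces the local problem to longest chains. Neither is available at the transition, and a general sequence of rules has no cell problem at all.

### 1.3. Main results

A *body* is a compact convex set with nonempty interior. A *flow* is a continuous nonincreasing family of bodies $(K_t)_{0\le t<T}$ whose area tends to zero as $t\to T$ if $T<\infty$. Let $h(t,\theta)$ be its support function, and let primes denote derivatives in $\theta$.

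The measure $h''+h$ records the length of boundary with each normal direction. We describe a motion by prescribing this length in terms of the speed:
$$h''+h=\mu_v\quad\text{where }-h_t=v.\tag{1.2}$$

**Definition.** A *law* is a family $(\mu_v)_{v>0}$ of Borel measures on $S^1$, nonincreasing in $v$, such that $\mu_v$ is Radon on an open set $\Omega_v$ and gives infinite mass to every other point.

Given a flow, a speed $v>0$ and times $0\le t_0<t_1<T$, define the envelopes
$$h^+=\max_{t_0\le t\le t_1}\big(h(t,\cdot)+v(t-t_0)\big),\qquad h^-=\min_{t_0\le t\le t_1}\big(h(t,\cdot)+v(t-t_0)\big),$$
and the open sets $U^\pm=\{h^\pm\ne h(t_0,\cdot)\}$. The flow is a *$\mu$-flow* if, for all these choices and in the sense of distributions:

- (i) $U^+\subset\Omega_v$, and $(h^+)''+h(t_0,\cdot)\ge\mu_v$ on $U^+$;
- (ii) $(h^-)''+h(t_1,\cdot)\le\mu_v$ on $U^-\cap\Omega_v$.

The *arrival time* of a flow at $x$ is $\sup\{t:x\in\operatorname{int}K_t\}$, with $\sup\emptyset=0$. A body $K$ *does not fatten* if the following two functions agree on a dense subset of $K$:

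- the supremum of the arrival times of $\mu$-flows started from bodies in $\operatorname{int}K$;
- the infimum of the arrival times of $\mu$-flows started from bodies containing $K$ in their interior.

For positive nondecreasing $F$, *motion by $V=F(\kappa)$* means the law $\mu_v=R_F(v)\,d\theta$, where $R_F(v)=\sup\{R:F(1/R)\ge v\}$. When $R_F(v)=\infty$, this means $\Omega_v=\emptyset$.

Given rules $\mathcal A_n$, call a time scale $N_n\to\infty$ *admissible* if for every $r>0$ there is $s(r)>0$ with
$$\mathbb P\big(u_{X_n\cap B_r}(0)\ge s(r)N_n\big)\to1.\tag{1.3}$$
This says that discs do not vanish instantly, which is necessary for convergence to a flow.

**Theorem 1.1.** *Let $\mathcal A_n$ be any rules with $\Delta_n\to0$, and let $N_n$ be admissible. Every subsequence has a further subsequence and a law $\mu$ such that the following holds for every body $K$.*

*All but countably many dilates of $K$ do not fatten. If $K$ does not fatten, there is exactly one $\mu$-flow $(K_t)_{t<T}$ from $K$. For every $t_1<T$ and $\varepsilon>0$ there is $c>0$ such that, for large $n$ in the subsequence,*
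$$\mathbb P\Big(\sup_{t\le t_1}d_H\big((X_n\cap K)_{\lfloor tN_n\rfloor},K_t\big)>\varepsilon\Big)\le e^{-cN_n}.\tag{1.4}$$

Subsequences are unavoidable, since the rules for different $n$ are unrelated. We say that *the peeling converges* to a motion if no body fattens for it and (1.4) holds for all bodies along the whole sequence.

For Pareto peeling, the time scale is explicit and fattening never occurs.

**Theorem 1.2.** *Let $\mathcal A_n$ be the strict rules of any norms with $\Delta_n\to0$. Put $N_n=n^{2/3}$ if $n\Delta_n^3$ is bounded, and $N_n=\sqrt{n/\Delta_n}$ if $n\Delta_n^3\to\infty$. Then $N_n$ is admissible. Along the subsequence of Theorem 1.1, let*
$$b(\theta)=\lim_{\varepsilon\downarrow0}\ \limsup_{n}\ \sup\Big\{\tfrac12N_n\sqrt{|I|/n}:\ I\in\mathcal A_n,\ \operatorname{dist}(\theta,I)<\varepsilon\Big\}.$$
*The law can be taken with $\Omega_v=\{b<v\}$, no body fattens, and:*

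*(a) If $n\Delta_n^3\to0$, the peeling converges to motion by $V=\kappa^{1/3}/\alpha$.*

*(b) If $n\Delta_n^3$ is bounded, $\mu_v$ has a locally bounded density on $\Omega_v$. This density is at least $(\alpha v)^{-3}$, with equality on the interior of $\{b=0\}$.*

*(c) If $n\Delta_n^3\to\infty$, then $K_t=\{x:x\cdot\nu_\theta\le h_K(\theta)-t\,b(\theta)\text{ for all }\theta\}$.*

This solves the two-facet example of [3] explicitly.

**Corollary 1.3.** *Consider the norms $\max\{|x|,|x_2|/\cos(\delta_n/2)\}$ with $n^{1/3}\delta_n\to\omega\in(0,\infty)$. On the time scale $n^{2/3}$, Pareto peeling converges to the motion with law*
$$\mu_v=(\alpha v)^{-3}d\theta\ \text{ on }\Omega_v,\qquad \Omega_v=\begin{cases}S^1,&v>\sqrt\omega/2,\\ S^1\setminus\{0,\pi\},&v\le\sqrt\omega/2.\end{cases}$$
*This is affine curvature flow with a minimum speed imposed in two directions. Started from the unit disc, it coincides with the unconstrained flow if and only if $\omega\le4/\alpha^2$.*

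Weak peeling produces flows that are linear in the curvature.

**Theorem 1.4.** *Consider the weak rules of sets $E_n$ with $k_n$ points and gaps $\delta_{n,i}$, where $k_n\sum_i1/\sin\delta_{n,i}=o(n)$. Suppose the uniform probability measures on $E_n$ converge weakly to a measure $\sigma$ that is not supported on two antipodal points. On the time scale $n/k_n$, the peeling converges to the motion with law $\mu_v=\sigma/v$.*

For a fixed polygonal norm, this law moves each side at a speed inversely proportional to its length, which is a crystalline curvature flow. For uniform $\sigma$ it is curve shortening flow. Every centrally symmetric $\sigma$ as in the theorem occurs, so general measures are needed in Theorem 1.1.

Our last result gives the phase diagram for regular polygons.

**Theorem 1.5.** *There are nondecreasing functions $F_{\rm s},F_{\rm w}:(0,\infty)\to(0,\infty)$ with the following property. Let the unit ball be a regular $k_n$-gon, with $k_n\to\infty$ even, and put $\delta_n=2\pi/k_n$. Then strict and weak peeling converge as follows.*

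| $\lim n^{1/3}\delta_n$ | strict | weak |
|---|---|---|
| $\infty$ | $N_n=\sqrt{n/\delta_n}$, $\ V=1/2$ | $N_n=n/k_n$, $\ V=\kappa/2\pi$ |
| $\omega\in(0,\infty)$ | $N_n=n^{2/3}$, $\ V=\omega^{1/2}F_{\rm s}(\omega^{-3/2}\kappa)$ | $N_n=n^{2/3}$, $\ V=\omega^{1/2}F_{\rm w}(\omega^{-3/2}\kappa)$ |
| $0$ | $N_n=n^{2/3}$, $\ V=\kappa^{1/3}/\alpha$ | $N_n=n^{2/3}$, $\ V=\kappa^{1/3}/\alpha$ |

*As $\kappa\to0$, we have $F_{\rm s}(\kappa)\to1/2$ and $F_{\rm w}(\kappa)\sim\kappa$. As $\kappa\to\infty$, both functions are asymptotic to $\kappa^{1/3}/\alpha$.*

In these applications $N_n\ge\sqrt n$ eventually, so (1.4) gives almost sure convergence along integer $n$.

### 1.4. Method of proof

There are three steps.

First, adding a point changes the height function by at most one. The covariance argument of Grimmett and Piza [10] turns this into a sharp threshold in the intensity. Changing the intensity is the same as dilating the domain, so we obtain deterministic limits for all but countably many dilates.

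Second, since the limits are deterministic, any two of them can be realized on one sample in any relative position. This gives a local maximum principle. It implies that a piece of boundary moving slower than $v$ is always at least as long as a piece with the same normals moving faster than $v$. We define $\mu_v$ as the greatest lower bound of the slow length measures. This is related to the axiomatic derivations of geometric equations in [1, 2], which assume a generator on smooth test functions. We make no such assumption, and $\mu_v$ plays the role of Feller's speed measure [8].

Third, we identify $\mu$ by computing the initial speed of special bodies. For discs we glue finite-volume estimates by an oriented path argument. For Theorem 1.4 we count removed points, in the manner of the parabolic Aleksandrov maximum principle [12].

### 1.5. Level set formulation

The level set equation for the arrival time of motion by $V=F(\kappa)$ is
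$$|Du|\,F\Big(-\operatorname{div}\frac{Du}{|Du|}\Big)=1.$$
For $F=F_{\rm s}$ the left side is the eikonal term $\frac12|Du|$ plus a nonnegative curvature term. That term tends to zero with $\kappa$ and grows like $\kappa^{1/3}$. Thus $k\asymp n^{1/3}$ is the regime sought in [3].

### 1.6. Outline of the paper

Sections 2 and 3 give the basic properties of peeling and of $\mu$-flows. Section 4 proves Theorem 1.1. Section 5 states two estimates for discs and deduces Theorem 1.2, Corollary 1.3 and Theorem 1.5. The estimates are proved in Sections 6 and 7. Section 8 proves Theorem 1.4 using only Sections 2–4. Section 9 lists open problems.

### 1.7. Notation and conventions

- $B_r$ is the closed disc of radius $r$ about $0$, and $d_H$ is Hausdorff distance.
- The intensity $n$ runs through any real sequence tending to infinity. We often write $N$ for $N_n$.
- An event holds *w.h.p.* if its probability tends to one. It holds *w.o.p.* (with overwhelming probability) if it fails with probability at most $e^{-cN}$ for some $c>0$ and all large $n$.
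- For continuous $f,q$ on an interval, $f''+q\ge0$ in distributions if and only if $\phi''+q\ge0$ wherever a $C^2$ function $\phi$ touches $f$ from above. Both statements say that $f+\iint q$ is convex.

## 2. Cone peeling and concentration

### 2.1. Pareto rules

The identification of Pareto hull peeling with the strict rule is the cone characterization of Durier and Michelot [7], in the form of [3, Theorem 2.1]. It states that $x$ is interior to the Pareto hull of $A$ exactly when every cone of the strict rule at $x$ meets $A$.

Now let $\varphi$ be a polygonal norm. A point $x$ fails to be weakly efficient for $A$ exactly when all the distances $\varphi(x-a)$ strictly decrease in some common direction. This condition is open, so the direction can be taken parallel to no facet. The set where $\varphi$ decreases in such a direction is an open half-plane bounded by the line through two opposite vertices, and every such half-plane occurs. Hence weakly efficient peeling is given by the weak rule.

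### 2.2. Deterministic properties

**Lemma 2.1.** *Let $A,Y$ be finite sets.*

*(a) $A_j=\{a\in A:u_A(a)\ge j\}$. The function $u_A$ increases with $A$, and decreases when arcs are added or enlarged.*

*(b) If every cone at $x$ meets $\{u_A\ge j\}$, then $u_A(x)\ge j$. In particular, $u_A(x)\ge\min_Su_A$ if $x+B_r\subset\operatorname{conv}S\subset x+B_R$ and $\Delta<r/R$.*

*(c) If $Y\subset A_j$, then $u_A\ge j+u_Y$ wherever $u_Y>0$.*

*(d) $u_{A\cup\{z\}}\le u_A+1$ for every $z$.*

*Proof.* Parts (a) and (c) follow by induction. Since $y+Q_I\subset x+Q_I$ for $y\in x+Q_I$,
$$\text{a cone that contains a point with }u_A>j\text{ meets }A_j.\tag{2.1}$$
This gives the first claim of (b). For the second, let $\theta$ be the midpoint of $I$ and choose $y\in S$ with $(y-x)\cdot\nu_\theta\ge r$. Then $y\in x+Q_I$.

For (d), put $A'=A\cup\{z\}$ and $i=u_A(z)$. By (2.1) and induction, $A'_j=A_j\cup\{z\}$ for $j\le i$. Some cone at $z$ misses $A_i$, so $A'_{j+1}\subset A_j$ for $j\ge i$. Thus for every $j$, a cone that meets $A'_{j+1}$ also meets $A_j$. ∎

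**Lemma 2.2 (local comparison).** *Let $D$ be open. If $A\cap D\subset Y$ and $u_Y\ge m$ on $\partial D\cap\operatorname{conv}A$, then $A_m\cap D\subset Y_m$.*

*Proof.* Suppose $A_j\cap D\subset Y_j$ with $j<m$, and let $a\in A_{j+1}\cap D$. Each cone at $a$ contains some $a'\in A_j$. If $a'\in D$, then $a'\in Y_j$. Otherwise the segment $(a,a']$ meets $\partial D\cap\operatorname{conv}A$, and the cone meets $Y_j$ by (2.1). Hence $a\in Y_{j+1}$. ∎

### 2.3. Concentration

**Lemma 2.3.** *Fix a rule and a body $P$. Let $Z_n=u_{X_n\cap P}(0)$, and let $M$ be an integer median of $Z_n$. For $\lambda>1$ and $r\in\mathbb N$,*
$$\mathbb P(Z_{\lambda n}<M-r)\le\lambda^{-r/2},\qquad\mathbb P(Z_{n/\lambda}\ge M+r)\le\lambda^{-r/2}.$$

*Proof.* Let $q(s)=\mathbb P(Z_s\ge j)$. Differentiating the Poisson weights gives
$$sq'(s)=\operatorname{Cov}\big(1_{Z_s\ge j},\#(X_s\cap P)\big).$$
By Lemma 2.1(d), $\#(X_s\cap P)-Z_s$ is an increasing function of the sample. Harris' inequality therefore gives
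$$sq'\ge\operatorname{Cov}(1_{Z_s\ge j},Z_s)=(1-q)\,\mathbb E(Z_s-j)_++q\,\mathbb E(j-Z_s)_+.$$
For $j=M-r$ and $s\ge n$, the right side is at least $(1-q)r/2$. For $j=M+r$ and $s\le n$, it is at least $qr/2$. Integrating proves both bounds. ∎

## 3. Flows and the comparison principle

For every flow,
$$(h^+)''+h(t_0,\cdot)\ge0,\tag{3.1}$$
since each function in the maximum satisfies this inequality.

**Lemma 3.1.** *(a) It suffices to check (i) and (ii) for a dense set of speeds.*

*(b) Let $F$ be an increasing bijection of $(0,\infty)$. A flow that is smooth and positively curved for $t>0$ and satisfies $V=F(\kappa)$ classically is a $\mu$-flow for $\mu_v=R_F(v)d\theta$.*

*(c) Let $h$ be a $\mu$-flow from $K$, and let $O\subset S^1$ be open. If $h(t,\cdot)>h_K-vt$ on $O$ for all small $t>0$, then $\mu_v\le h_K''+h_K$ on $O$. If instead $h(t,\cdot)<h_K-vt$, then $\mu_v\ge h_K''+h_K$ on $O$.*

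*Proof.* The envelopes are Lipschitz in $v$. For (a), approximate $v$ from below in (i) and from above in (ii).

For (b), the maximum defining $h^+$ at $\theta\in U^+$ is attained at some $t>t_0$. There $-h_t\le v$, so $h''+h\ge R_F(v)$. A test function touching $h^+$ from above at $\theta$ also touches $h(t,\cdot)+v(t-t_0)$ from above. Since $h(t,\cdot)\le h(t_0,\cdot)$, this proves (i). The proof of (ii) is symmetric.

For (c), take $t_0=0$ and let $t_1\downarrow0$. ∎

**Lemma 3.2 (comparison).** *Suppose $h$ satisfies (i), $g$ satisfies (ii), and $h(0,\cdot)<g(0,\cdot)$. Then $h<g$ as long as both are defined.*

*Proof.* Let $M(t)=\max_\theta(h-g)(t,\theta)$. If the claim fails, there is $t_*$ with $M<0$ on $[0,t_*]$ and $M(t_*)>M(0)$. Maximize
$$h(t,\theta)-g(s,\theta)-\frac{(t-s)^2}{2\eta}-2\varepsilon t$$
over $[0,t_*]^2\times S^1$. If $\varepsilon$ and then $\eta$ are small, a maximizer $(t_1,s_1,\theta_1)$ has $t_1,s_1>0$ and $h(t_1,\theta_1)<g(s_1,\theta_1)$.

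Put $v=(s_1-t_1)/\eta-\varepsilon$, and take $t_0<t_1$ and $s_0<s_1$ close to $t_1$ and $s_1$. For $t\in[t_0,t_1]$, $s\in[s_0,s_1]$ and all $\theta$, maximality gives
$$\begin{aligned}&\big[h(t,\theta)+v(t-t_1)\big]-\big[g(s,\theta)+v(s-s_1)\big]\\&\qquad\le h(t_1,\theta_1)-g(s_1,\theta_1)-\tfrac\varepsilon2\big(|t-t_1|+|s-s_1|\big).\end{aligned}$$
Since $h$ is nonincreasing in time, this forces $v>0$. It also shows that $\theta_1$ belongs to $U^+$ for $h$ and to $U^-$ for $g$, and that $h^+-g^-$ has a maximum at $\theta_1$. But near $\theta_1$, conditions (i) and (ii) give
$$(h^+-g^-)''\ge g(s_1,\cdot)-h(t_0,\cdot)>0,$$
a contradiction. ∎

In particular, the outer of two strictly nested $\mu$-flows cannot vanish first, and their arrival times are ordered.

## 4. Proof of the classification

Throughout this section $\Delta_n\to0$ and $N$ is admissible. Heights are bounded by the number of sample points, so $N=O(n)$.

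### 4.1. Deterministic limits

Pass to a subsequence along which a median of $u_{X_n\cap P}(0)/N$ converges to some $\tau(P)\in[0,\infty]$ for every rational convex polygon $P$. For a body $K$ and $x\in\operatorname{int}K$, set
$$u_K^-(x)=\sup\{\tau(P):x+P\subset\operatorname{int}K\},\qquad u_K^+(x)=\inf\{\tau(P):K\subset x+\operatorname{int}P\}.$$
The function $u_K^-$ is lower semicontinuous, and $u_K^+\le u_{K'}^-$ if $K\subset\operatorname{int}K'$.

Write $u_n=u_{X_n\cap K}$. Dilating the domain by $\lambda$ is equivalent to multiplying the intensity by $\lambda^2$. Lemma 2.3, applied with the rule $\mathcal A_n$, therefore gives, w.o.p.,
$$u_n(x)>tN\ \text{ if }t<u_K^-(x),\qquad u_n(x)<tN\ \text{ if }t>u_K^+(x).\tag{4.1}$$

Call $K$ *regular* if $\mathcal D=\{u_K^-=u_K^+\}$ is dense in $K$. This property is invariant under translations. Suppose $0\in\operatorname{int}K$. For each rational $x$, the open intervals $(u^-_{\lambda K}(x),u^+_{\lambda K}(x))$ are disjoint as $\lambda$ varies. Hence all but countably many dilates of $K$ are regular.

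**Lemma 4.1.** *For regular $K$, there is a flow from $K$ satisfying (1.4). Its arrival time lies between $u_K^-$ and $u_K^+$, and*
$$x+B_r\subset\operatorname{int}K_t\quad\Longrightarrow\quad x\in K_{t+s(r)}.\tag{4.2}$$

*Proof.* Let $K_t$ be the closed convex hull of $\{x\in\mathcal D:u_K^+(x)\ge t\}$, and let $T=\sup\{t:\operatorname{int}K_t\ne\emptyset\}$. By (4.1) and Lemma 2.1(b), for $t'<t$ we have $u_n\ge t'N$ w.o.p. on each compact subset of $\operatorname{int}K_t$.

If $x+B_r\subset\operatorname{int}K_t$, then Lemma 2.1(c), (1.3) and (4.1) give $u_K^+(x)\ge t+s(r)$. Such points form an open set and $\mathcal D$ is dense, so (4.2) follows. Property (4.2) implies that $T>0$, that $K_t$ is continuous from both sides on $[0,T)$, and that its inradius tends to zero if $T<\infty$.

We have seen that $u_K^+\ge t$ on $\operatorname{int}K_t$. Conversely, $\{u_K^->t\}\subset\operatorname{int}K_t$ by lower semicontinuity. This bounds the arrival time.

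Fix $t<T$. By continuity of the flow, $u_n>tN$ w.o.p. on each compact subset of $\operatorname{int}K_t$. So w.o.p. every point of $K_t$ is within $\varepsilon$ of a surviving sample point.

For the other inclusion, fix a closed disc $D\subset\operatorname{int}K_t$. If $z\in K$ has distance at least $\varepsilon$ from $K_t$, the interior of $\operatorname{conv}(D\cup\{z\})$ contains a point $x\in\mathcal D\setminus K_t$. By compactness, finitely many such $x$ serve all $z$, with a uniform margin. Each has $u_K^+(x)<t$, so w.o.p.
$$\min\big(u_n(z),\min_Du_n\big)\le u_n(x)<\lfloor tN\rfloor.$$
Thus no such $z$ survives. Monotonicity in $t$ and continuity of the flow make the convergence uniform on $[0,t_1]$. ∎

We call these flows *limit flows*. A translate of a limit flow is a limit flow.

### 4.2. Limit flows do not touch

**Lemma 4.2.** *Let $h,g$ be limit flows, let $t_*,s_*>0$ be times in their domains, and let $I$ be a closed arc of length less than $\pi$. It is impossible that, for some $\tau_0>0$,*
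$$h(t_*-\tau,\theta)\le g(s_*-\tau,\theta)\quad\text{on }[0,\tau_0]\times I,$$
*with a nonempty equality set contained in $\{0\}\times\operatorname{int}I$.*

*Proof.* Suppose otherwise, and denote the bodies by $K_t$ and $K'_s$. The set
$$\Gamma=\{x\in K_{t_*}:x\cdot\nu_\theta=g(s_*,\theta)\text{ for some }\theta\in I\}$$
is compact and nonempty. For $x\in\Gamma$, the set $\{\theta:x\cdot\nu_\theta\ge g(s_*,\theta)\}$ is an arc, because $K'_{s_*}$ is a body. This arc meets $I$ and avoids its endpoints, so it lies in $\operatorname{int}I$. We can therefore choose a bounded open $D\supset\Gamma$ such that
$$x\cdot\nu_\theta<g(s_*,\theta)\quad\text{for }x\in\overline D,\ \theta\notin\operatorname{int}I.$$
It follows that $K_{t_*}\cap\partial D\subset\operatorname{int}K'_{s_*}$. For a small $\tau>0$, continuity and the hypothesis give
$$K_{t_*-\tau}\cap\partial D\subset\operatorname{int}K'_{s_*},\qquad K_{t_*-\tau}\cap\overline D\subset\operatorname{int}K'_{s_*-\tau}.$$
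Both inclusions persist when $K$ is translated by a small vector $z$.

On a single Poisson process, set
$$A=(X_n\cap(K+z))_{\lfloor(t_*-\tau)N\rfloor},\qquad Y=(X_n\cap K')_{\lfloor(s_*-\tau)N\rfloor},\qquad m=\lfloor\tau N\rfloor.$$
By Lemma 4.1 and its proof, the hypotheses of Lemma 2.2 hold w.h.p. Passing to the limit gives $(K_{t_*}+z)\cap D\subset K'_{s_*}$ for all small $z$. This contradicts $\Gamma\subset D\cap\partial K'_{s_*}$. ∎

### 4.3. Construction of the law

**Lemma 4.3.** *Let $h,g$ be limit flows. Form $h^+$ with speed $v$ on $[t_0,t_1]$, and $g^-$ with speed $w\ge v$ on $[s_0,s_1]$. On the intersection of the corresponding sets $U^+$ and $U^-$,*
$$(g^-)''+g(s_1,\cdot)\le(h^+)''+h(t_0,\cdot).$$

*Proof.* By approximation we may assume $w>v$. If the claim fails, a $C^2$ function $\phi$ touches $h^+-g^-$ from above at some $\theta_0\in U^+\cap U^-$, with
$$\phi''(\theta_0)+h(t_0,\theta_0)-g(s_1,\theta_0)<0.$$
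Let $t_*>t_0$ and $s_*>s_0$ attain the two envelopes at $\theta_0$. After adding a constant to $\phi$,
$$h(t_*-\tau,\theta)-g(s_*-\tau,\theta)\le\phi(\theta)-(w-v)\tau$$
for small $\tau\ge0$ and $\theta$ near $\theta_0$, with equality at $(0,\theta_0)$.

Monotonicity in time gives $\phi(\theta_0)\le h(t_0,\theta_0)-g(s_1,\theta_0)$, so $\phi''+\phi<0$ at $\theta_0$. Choose $z$ so that $z\cdot\nu_\theta$ agrees with $\phi$ to first order at $\theta_0$. Then $\phi(\theta)<z\cdot\nu_\theta$ on a punctured neighborhood of $\theta_0$. The flow $h$ and the translate of $g$ by $z$ contradict Lemma 4.2. ∎

*Proof of Theorem 1.1.* Fix $v$. Consider all upper envelopes of all limit flows, over all time intervals and with all speeds at most $v$. By (3.1), each gives a finite nonnegative measure $\lambda=(h^+)''+h(t_0,\cdot)$ on its set $U^+$. Let $\Omega_v$ be the union of these sets. For Borel $S\subset\Omega_v$, put
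$$\mu_v(S)=\inf\sum_i\lambda_i(S_i),$$
where the infimum is over countable Borel partitions $S=\bigsqcup_iS_i$ and choices of envelopes with $S_i\subset U_i^+$. This is the greatest Radon measure below all the $\lambda$. Give infinite mass to each point outside $\Omega_v$.

The family $\mu$ is a law. Limit flows satisfy (i) by construction. By Lemma 4.3, the distribution $(g^-)''+g(s_1,\cdot)$ is locally a signed measure on $U^-\cap\Omega_v$ and lies below every $\lambda$. Summing over partitions proves (ii).

Every body can be approximated from inside and outside by regular bodies. By Lemmas 3.2 and 4.1, the supremum and infimum in the definition of fattening are therefore $u_K^-$ and $u_K^+$. So $K$ does not fatten exactly when it is regular.

In that case, Lemma 3.2 shows that every $\mu$-flow from $K$ has arrival time $u_K^+$ on $\mathcal D$. Its body at time $t$ is then the closure of $\mathcal D\cap\{u_K^+>t\}$, which proves uniqueness. ∎

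From now on, $\mu$ denotes the law just constructed.

### 4.4. A criterion against fattening

**Lemma 4.4.** *If there is $c>0$ such that $\mu_v\ge(c/v)\,d\theta$ for all small $v$, then no body fattens.*

*Proof.* Let $0\in\operatorname{int}K$, and fix a small $t>0$. Given $\theta$, choose a smooth body containing $K$ with the same support value at $\theta$. Under curve shortening flow, its curvature stays bounded for a short time [9] and becomes positive immediately by the strong maximum principle.

Slow this flow by a sufficiently small constant factor. For a short time it then satisfies (ii), as do its parabolic dilates by factors in $[1,2]$. Indeed, Lemma 3.1(b) applies for small $v$, and $U^-$ is empty for the other speeds. Comparison with the limit flows from regular dilates $\lambda K$ gives
$$\lim_{\lambda\downarrow1}h_{(\lambda K)_t}(\theta)<h_K(\theta).$$
The bodies $(\lambda K)_t$ are nested and $\theta$ is arbitrary, so one of them lies in $\operatorname{int}K$. Restarting its flow at time $t$ shows that $u_K^+\le t+u_K^-$. Now let $t\downarrow0$. ∎

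## 5. Identification of the limits

### 5.1. Two estimates for discs

**Proposition 5.1.** *For every $\varepsilon>0$ there is $L$ with the following property. Suppose strict rules have arcs of length at most $\Delta_n\to0$, and $R^2n\Delta_n^3\ge L$. Then for $R/2\le r<R$, w.h.p.*
$$u_{X_n\cap B_R}\ge(2-\varepsilon)(R-r)\sqrt{n/\Delta_n}\quad\text{on }B_r.$$

Here $\Delta_n$ is any upper bound for the arc lengths. Replacing it by $\max\{\Delta_n,(L/R^2n)^{1/3}\}$ proves that the time scales of Theorem 1.2 are admissible. By Lemma 2.1(a), they are also admissible for the corresponding weak rules.

**Proposition 5.2.** *Consider the strict rules, or the weak rules, of sets $E_n$ in one of two cases:*

- *Case 0: the longest gap is $o(n^{-1/3})$.*
- *Case 1: $E_n$ is equally spaced, with gaps $(1+o(1))n^{-1/3}$.*

*There is a nondecreasing $G:(0,\infty)\to(0,\infty)$ such that, for $R/2\le r<R$, $\varepsilon>0$ and $A=X_n\cap B_R$, w.h.p.*
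$$u_A\ge(G(r-)-\varepsilon)(R-r)n^{2/3}\quad\text{on }B_r,\tag{5.1}$$
$$A_j\subset B_{r+\varepsilon}\quad\text{for }j\ge(G(R+)+\varepsilon)(R-r)n^{2/3}.\tag{5.2}$$
*In Case 0, $G(R)=\alpha R^{1/3}$. In Case 1, $G$ depends only on whether the rules are strict or weak.*

Put $F(\kappa)=1/G(1/\kappa)$. Lemma 3.1(c), applied to regular discs, shows that every subsequential law in these cases satisfies
$$R_F(v+)\,d\theta\le\mu_v\le R_F(v)\,d\theta.\tag{5.3}$$
The bounds agree except at countably many $v$. By Lemma 3.1(a), the $\mu$-flows are exactly the motions by $V=F(\kappa)$.

### 5.2. Localization in the direction

**Lemma 5.3.** *Let $O$ be an open arc, and let rules $\mathcal A_n'$ contain every arc of $\mathcal A_n$ that meets $O$. Suppose that for all small $t$, w.h.p. the $\mathcal A_n'$-height of $X_n\cap B_R$ is at least $tN$ on $B_{R-wt}$. Then the law for $\mathcal A_n$ satisfies $\mu_v\le R\,d\theta$ on $O$ for every $v>w$.*

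*Proof.* Take an open arc $O'\Subset O$ and a regular disc $B_{R'}$ with $R'>R$. Let $A=X_n\cap B_{R'}$, with limit flow $h$. For $\theta\in O'$, the disc $D=(R'-R)\nu_\theta+B_R$ satisfies $h_D\le R'-2c$ outside $O$, with $c>0$ independent of $\theta$.

For small $t$, w.h.p. $\operatorname{conv}A_{\lfloor tN\rfloor}\supset B_{R'-c}$. Then at each point of $D$, every cone whose arc misses $O$ meets $A_{\lfloor tN\rfloor}$. By induction, the $j$th set in the $\mathcal A'_n$-peeling of $X_n\cap D$ lies in $A_j$ for $j\le tN$. Thus $h(t,\theta)\ge R'-wt$. Apply Lemma 3.1(c) and let $R'\downarrow R$. ∎

### 5.3. Proof of Theorem 1.2

*Step 1: a minimum speed.* We show that every limit flow satisfies
$$h(t',\theta)\le h(t,\theta)-b(\theta)(t'-t)\qquad(t<t').\tag{5.4}$$
We use the longest chain theorem [11, 13]. Consider a parallelogram with sides parallel to the edges of a pointed cone, containing $M\to\infty$ Poisson points on average. Its longest chain for the cone order has length $(2+o(1))\sqrt M$ in probability.

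Assume $b(\theta)>0$. Along a further subsequence, choose arcs $I_n$ shrinking to $\theta$ with $\frac12N\sqrt{|I_n|/n}\to b(\theta)$. Put $H=h(t,\theta)-h(t',\theta)$ and $A=X_n\cap K$.

The extreme point of $A_{\lfloor t'N\rfloor}$ in direction $\theta$ starts a $Q_{I_n}$-chain in $A_{\lfloor tN\rfloor}$ of length at least $(t'-t)N-1$. W.h.p. this chain lies in the intersection of $K$ with a deterministic slab of width $H+\varepsilon$, normal to the midpoint of $I_n$. Since $|I_n|\to0$, that intersection fits in a parallelogram as above of area
$$\frac{(H+2\varepsilon)^2}{2\tan(|I_n|/2)}.$$
Hence $(t'-t)N\le(2+o(1))(H+2\varepsilon)\sqrt{n/|I_n|}$, which proves (5.4). By the construction of $\mu$, it follows that $\Omega_v\subset\{b<v\}$.

*Step 2: upper bounds on $\mu$.* For an open arc $O$, let $\mathcal A_n'$ be the strict rule obtained by filling in all gaps whose closures miss $O\cup(O+\pi)$.

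Suppose $b(\theta)<w'<w<v$. For a small arc $O\ni\theta$, the arcs of $\mathcal A_n'$ eventually have length at most $\Delta'_n=4w'^2n/N^2$. Proposition 5.1 and Lemma 5.3 give $\mu_v\le R\,d\theta$ on $O$ whenever $R^2n\Delta_n'^3$ is eventually at least a constant depending on $w/w'$. In case (b) this holds for large $R$. In case (c) it holds for every $R>0$.

Thus $\Omega_v=\{b<v\}$, and $\mu_v$ has a locally bounded density there, which vanishes in case (c).

If $\overline O\subset\{b=0\}$ in case (b), then $\mathcal A'_n$ falls under Case 0 of Proposition 5.2. Lemma 5.3 gives $\mu_v\le(\alpha v)^{-3}d\theta$ on $O$.

*Step 3: cases (a) and (b).* A strict rule peels at least as fast as convex hull peeling. By (1.1) and Lemma 3.1(c), $\mu_v\ge(\alpha v)^{-3}d\theta$. Lemma 4.4 excludes fattening, and (b) follows. In case (a), $b\equiv0$, so the limit does not depend on the subsequence.

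*Step 4: case (c).* Let $\widetilde K_t$ be the explicit flow in (c). The set $\{(x,t):x\in\widetilde K_t\}$ is convex, so its support function $\tilde h$ is concave in $t$. Together with $\tilde h\le h_K-tb$, this shows that $\tilde h$ satisfies (5.4). Since $\mu_v=0$ on $\Omega_v$, it satisfies (i) by (3.1).

Let $K_t$ be any $\mu$-flow from $K$. Comparison with the explicit flows from bodies inside $K$ gives $\widetilde K_t\subset K_t$. Condition (i) with $v=b(\theta)$ gives the reverse inclusion. The arrival time at $x\in\operatorname{int}K$ is therefore
$$\inf_{b(\theta)>0}\frac{h_K(\theta)-x\cdot\nu_\theta}{b(\theta)}.$$
It depends continuously on $K$, so no body fattens. ∎

*Proof of Corollary 1.3.* Here $b=\sqrt\omega/2$ at $0$ and $\pi$, and $b=0$ elsewhere. Theorem 1.2(b) determines the law.

The affine flow from $B_1$ has speed at least $1/\alpha$, so its sets $U^+$ are empty for $v\le1/\alpha$. It is thus a $\mu$-flow if $\sqrt\omega/2\le1/\alpha$. Otherwise it violates (5.4) at small times. ∎

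### 5.4. Proof of Theorem 1.5

In the first row, the strict case is Theorem 1.2(c) with $b\equiv1/2$. The weak case is Theorem 1.4, whose hypothesis reduces to $k_n^3=o(n)$. The last row follows from (5.3) and Lemma 4.4.

Define $F_{\rm s}$ and $F_{\rm w}$ from Case 1 of Proposition 5.2. Dilation by $\omega^{3/2}$ changes the intensity to $n/\omega^3$ and reduces the middle row to Case 1. Undoing the dilation in (5.3) gives the stated velocity. It remains to prove the asymptotics of $F_{\rm s}$ and $F_{\rm w}$, since these also verify the hypothesis of Lemma 4.4.

For strict rules with $\omega=1$, we have $b\equiv1/2$. Theorem 1.2(b) shows that $\mu_v$ is finite exactly when $v>1/2$. Hence $F_{\rm s}(0+)=1/2$.

The other limits follow by diagonalization. For either function $F$, put $V_\omega(R)=\omega^{1/2}F(\omega^{-3/2}/R)$. For fixed $\omega$, the bounds (5.1) and (5.2) hold with $G=1/V_\omega$.

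Given $\omega_i\to0$, choose $n_i$ so large that these bounds hold with error and failure probability tending to zero, for each rational pair $r,R$. The diagonal sequence belongs to the last row. Comparing the two sets of bounds and using monotonicity in $R$ gives $V_{\omega_i}(1)\to1/\alpha$. This says that $F(\kappa)\sim\kappa^{1/3}/\alpha$ at infinity.

For weak rules and $\omega_i\to\infty$, the same argument with the first row gives $\omega_iV_{\omega_i}(1)\to1$. This says that $F_{\rm w}(\kappa)\sim\kappa$ at zero. ∎

## 6. Growth estimates

### 6.1. Frames and paths

Fix $R>0$, a body $P$ and $0<\gamma\le\min(1,R/2)$. Let $\ell=\ell_n\to0$ and $\eta=\eta_n$ satisfy $\ell^2\le\eta\le\ell$. Let $\Theta\subset S^1$ be a finite set whose gaps have lengths in $[\gamma\ell/3R,\gamma\ell/R]$. For $\theta\in\Theta$ and $\rho\in[R/2,R]$, define the frame
$$\Phi_{\theta,\rho}(x,y)=(\rho+\eta y)\nu_\theta+\ell x\,\nu_{\theta+\pi/2}.$$
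Uniformly on $P$,
$$|\Phi_{\theta,\rho}(x,y)|=\rho+\eta y+\frac{\ell^2x^2}{2\rho}+o(\eta).\tag{6.1}$$
The sets $\Phi_{\theta,\rho}([-\gamma,\gamma]^2)$, $\theta\in\Theta$, cover the circle of radius $\rho$.

The process $\Phi^{-1}(X_n)$ has intensity $\Lambda=n\ell\eta$. Peeling commutes with $\Phi$ if we pull back the rule, replacing the direction $\theta+\beta$ by that of $(\ell\sin\beta,\eta\cos\beta)$. This multiplies arc lengths by at most $\ell/\eta$. We call $p$ the *slope* of the direction of $(p,1)$. Thus $\theta+\beta$ has slope $(\ell/\eta)\tan\beta$ when $|\beta|<\pi/2$.

**Lemma 6.1.** *Let $\rho_0,\dots,\rho_{J-1}\in[R/2,R]$ be equally spaced, with spacing in $[\eta/2,\eta]$ and $J\asymp1/\eta$. Let $\zeta(\theta,i)\ge0$ depend only on $X_n\cap\Phi_{\theta,\rho_i}(P)$, and suppose $\mathbb Ee^{s\zeta(\theta,i)}\le2$ for some $s>0$. Then w.h.p. every sequence in $\Theta$ with $|\theta_{i+1}-\theta_i|\le C_0\ell$ satisfies*
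$$\sum_i\zeta(\theta_i,i)\le CJ/s,\qquad C=C(P,R,\gamma,C_0).$$

*Proof.* By (6.1), the terms along a fixed sequence split into $C_1$ families, each consisting of independent variables. Hölder's inequality gives $\mathbb E\exp(s\sum_i\zeta(\theta_i,i)/C_1)\le2^J$. There are at most $|\Theta|C_2^J$ sequences, and $|\Theta|=O(J)$. Apply Markov's inequality and a union bound. ∎

**Lemma 6.2.** *For $\varepsilon>0$ there is $\delta=\delta(P,R,\gamma,\varepsilon)>0$ with the following property. Let $\Delta_n\to0$, $R/2\le r<R$ and $m\ge1$. Suppose that for large $n$, every frame $\Phi=\Phi_{\theta,\rho}$ with $\rho\in[r,R]$ satisfies $\Phi(P)\subset B_{\rho+\eta}$ and*
$$\mathbb P\big(u_{X_n\cap\Phi(P)}\ge m\text{ on }\Phi([-\gamma,\gamma]^2)\big)\ge1-\delta.$$
*Then w.h.p. $u_{X_n\cap B_R}\ge(1-\varepsilon)m(R-r)/\eta$ on $B_r$.*

*Proof.* Write $u=u_{X_n\cap B_R}$ and $j_0=\min_{B_r}u$. W.h.p. every cone at every point of $B_{r/2}$ meets $X_n\cap B_r$, and then $u>j_0$ on $B_{r/2}$.

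For $x\in B_R$, $\lambda>1$ and large $n$, each cone at $x$ contains $\lambda x$ or meets $B_{r/2}$, because its aperture is at least $\pi-\Delta_n$. By Lemma 2.1(b), $u(x)\ge\min(u(\lambda x),j_0+1)$. So moving radially outward from a point with $u\le j_0$ does not increase $u$.

Let $\rho_i=r+i\eta$ and $J=\lfloor(R-r)/\eta\rfloor$. Start at $x_0\in\partial B_r$ with $u(x_0)=j_0$. Given $x_i\in\partial B_{\rho_i}$ with $i<J$, choose a frame $\Phi=\Phi_{\theta_i,\rho_i}$ whose square contains it. Call the frame good if the displayed event holds.

- If the frame is good, Lemma 2.1(c) gives a point of $X_n\cap\Phi(P)$ with height at most $u(x_i)-m$. Move it radially outward to $x_{i+1}\in\partial B_{\rho_{i+1}}$.
- If the frame is bad, move $x_i$ itself outward.

In both cases $|\theta_{i+1}-\theta_i|=O(\ell)$. Thus $j_0$ is at least $m$ times the number of good frames along this sequence. Apply Lemma 6.1 to the indicators of bad frames, with $s=\log(1/\delta)$. For small $\delta$, at most $\varepsilon J/2$ frames are bad. ∎

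### 6.2. A flat growth lemma

The diagonal boxes in the next proof adapt the box and planar growth arguments of [3, Section 7].

**Lemma 6.3.** *There is an absolute constant $C$ such that, for $0<\varepsilon<1/10$ and $P=[-C,C]\times[-C,1-\varepsilon]$,*
$$\mathbb P\big(u_{X_\Lambda\cap P}\ge(2-7\varepsilon)\sqrt\Lambda\text{ on }[-\varepsilon,\varepsilon]^2\big)\to1\quad\text{as }\Lambda\to\infty.$$
*The convergence is uniform over strict rules for which the slopes of $E$ meet every closed unit interval in $[-3,3]$.*

*Proof.* Put $Y=X_\Lambda\cap P$. We use the following consequence of (2.1) and induction. Let $Z_0,\dots,Z_{m-1}\subset Y$, and let $Z_m$ be any set. If every cone at every point of $Z_{i+1}$ meets $Z_i\cup\{u_Y\ge m\}$, then $u_Y\ge m$ on $Z_m$.

Set
$$c_0=(1-e^{-1/4})^4,\qquad a=3/c_0,\qquad\beta=1/(20a^2),\qquad J=\lfloor a\sqrt\Lambda\rfloor.$$

*Step 1: deep points.* Choose slopes $p_1\in[-2,-1]$ and $p_2\in[1,2]$ of $E$, and let $\xi_1=y+p_1x$, $\xi_2=y+p_2x$. Each arc lies in one of the four sectors cut out by $\pm(p_1,1)$ and $\pm(p_2,1)$. Hence each cone contains an open quadrant in the coordinates $\xi$.

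Fix $z$ with $z+[-a,a]^2\subset P$, and center the coordinates at $z$. For $0\le i<J$, consider the four boxes
$$|\xi_1|,|\xi_2|\in\Lambda^{-1/2}(i,i+1).$$
All four are occupied with probability at least $c_0$, independently in $i$. W.h.p. this happens for at least $2\sqrt\Lambda$ indices. Taking the resulting quadruples from the outside inward gives $u_Y(z)\ge2\sqrt\Lambda$.

Call an arc *central* if it contains a slope in $[-\beta,\beta]$. The cone of any other arc contains one of the sets
$$\{|y|<\beta x\},\qquad\{|y|<-\beta x\},\qquad\{y<-2|x|\}.$$
For a large absolute constant $W$, every such cone at a point of $\mathcal R=[-10a^2,10a^2]\times[-1,1]$ therefore contains one of $(\pm W,-a)$ and $(0,-W)$. With $C=W+a$, these three points have height at least $2\sqrt\Lambda$ w.h.p. It remains to handle the central arcs, using sets $Z_i\subset\mathcal R$.

*Step 2: $E$ has no slope in $[-\beta,\beta]$.* There is then a single central arc, with slopes $[p,q]$, where $p<0<q$ and $2\beta\le q-p\le1$. The parallelogram
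$$\{2\varepsilon<y+px<1-\varepsilon,\quad2\varepsilon<y+qx<1-\varepsilon\}$$
lies in $\mathcal R\cap P$ and has area at least $(1-3\varepsilon)^2$. It also lies in the central cone at every point of $[-\varepsilon,\varepsilon]^2$. W.h.p. it contains a chain of length at least $(2-7\varepsilon)\sqrt\Lambda$. The points of this chain serve as the $Z_i$.

*Step 3: $E$ has a slope $p\in[-\beta,\beta]$.* Each central arc lies on one side of $p$. Its cone therefore contains $\{x>0,\ y+px>0\}$ or $\{x<0,\ y+px>0\}$. For $0\le i<J$, consider the two boxes
$$|x|-\varepsilon\in4a\Lambda^{-1/2}(i,i+1),\qquad y+px-2\varepsilon\in(4a)^{-1}\Lambda^{-1/2}(i,i+1).$$
They lie in $\mathcal R\cap P$ and each has area $1/\Lambda$. W.h.p. both are occupied for at least $2\sqrt\Lambda$ indices. These pairs, in decreasing order of $i$, serve as the $Z_i$. ∎

*Proof of Proposition 5.1.* By dilation, assume $R=1$. Take $P$ from Lemma 6.3, put $\gamma=\varepsilon$, and take $\delta$ from Lemma 6.2. Fix $\Lambda$ so large that the probability in Lemma 6.3 is at least $1-\delta$. Define $\ell,\eta$ by
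$$n\ell\eta=\Lambda,\qquad\eta/\ell=(1+\varepsilon)\Delta_n.$$
For large $n$, the pulled-back rules satisfy the hypothesis of Lemma 6.3. Also $\ell^2/\eta\le\sqrt{\Lambda/L}$. If $L$ is large, (6.1) gives $\Phi(P)\subset B_{\rho+\eta}$. Lemma 6.2 now yields the lower bound
$$(1-\varepsilon)(2-7\varepsilon)(1+\varepsilon)^{-1/2}(1-r)\sqrt{n/\Delta_n}.$$
Renaming $\varepsilon$ completes the proof. ∎

## 7. The critical scale

We prove Proposition 5.2. We define $G$ from one subsequential limit of an auxiliary process, and then show that it governs the original process along the whole sequence.

### 7.1. The auxiliary rules

In Case 0, let $\mathcal B_\Lambda$ be convex hull peeling. In Case 1, let it be the strict or weak rule, as appropriate, of the directions
$$\pm(i\Lambda^{-1/3},1)\quad(i\in\mathbb Z),\qquad\pm(1,0).$$
By Proposition 5.1, the time scale $\Lambda^{2/3}$ is admissible for $\mathcal B_\Lambda$ at intensity $\Lambda$. Fix once and for all a sequence $\Lambda\to\infty$ as in Section 4. In this section, regular bodies and their flows $P_t$ refer to this sequence. Set
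$$G(R)=\sup\big\{t:0\in\operatorname{int}P_t\text{ for some regular }P\subset\{y<1-x^2/2R\}\big\}.$$
This function is positive and nondecreasing. We show below that it is finite.

Use the frames of Section 6.1 with $\ell=(\Lambda/n)^{1/3}$ and $\eta=\ell^2$. We always choose $P$ and $\gamma$ first, then $\Lambda$ large, and then let $n\to\infty$. We can thus take $\Theta\subset E_n$, and the pulled-back arcs have length at most $2\Lambda^{-1/3}$. Write $Y=\Phi^{-1}(X_n)\cap P$, which has the distribution of $X_\Lambda\cap P$.

**Lemma 7.1.** *For fixed $P$ and $\Lambda$, the peelings of $Y$ by the pulled-back rule and by $\mathcal B_\Lambda$ coincide with probability tending to one, uniformly in the frame.*

*Proof.* In Case 0, the pulled-back gaps tend to zero uniformly. On a fixed finite set with no three collinear points, such rules eventually remove exactly the vertices of the convex hull.

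In Case 1, the pulled-back rule is the same in every frame. Its slopes are $\tan(i\delta_n)/\ell\to i\Lambda^{-1/3}$, where $\delta_n$ is the spacing of $E_n$. It therefore converges to $\mathcal B_\Lambda$ as a compact family of arcs. Whether a vector belongs to $Q_I$ depends only on the signs of its products with the two endpoint normals. Almost surely, no difference of two sample points is orthogonal to a direction in the countable compact set defining $\mathcal B_\Lambda$. All these signs are therefore stable. ∎

### 7.2. The lower bound

Fix $R'<r$ and $0<g<G(R')$. Choose a regular $P\subset\{y<1-x^2/2R'\}$ and a small $\gamma$ with $[-3\gamma,3\gamma]^2\subset P_g$. By (6.1), $\Phi_{\theta,\rho}(P)\subset B_{\rho+\eta}$ for $\rho\ge r$ and large $n$.

Let $m=\lfloor g\Lambda^{2/3}\rfloor$, and take $\delta$ from Lemma 6.2. By Lemmas 4.1 and 7.1, $\operatorname{conv}Y_m\supset[-2\gamma,2\gamma]^2$ with probability at least $1-\delta$. On this event, $u_Y\ge m$ on $[-\gamma,\gamma]^2$ by Lemma 2.1(b). Since $\Lambda^{2/3}/\eta=n^{2/3}$, Lemma 6.2 proves (5.1), with $G(r-)$ replaced by any smaller finite number.

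### 7.3. The upper bound

Fix $R<R'<R''$ and a small $\varepsilon>0$. Suppose for now that $G(R'')<g<\infty$.

*Step 1: a local event.* For large $S$, let
$$\Sigma=\{(x,-S):x^2\le2R(S+1)\}.$$
Choose a regular body $P$, symmetric under $x\mapsto-x$, with
$$\{-2S\le y\le1-\varepsilon-x^2/2R'\}\subset P\subset\{y<1-x^2/2R''\}.$$
A slight dilate of the set on the left will do.

The distance from $\Sigma$ to $\partial P$ tends to infinity with $S$. By iterating (4.2), we can fix $S$ so that $\Sigma+B_2\subset P_g$. The body $P_g$ is symmetric because the rules $\mathcal B_\Lambda$ are, and $0\notin\operatorname{int}P_g$ because $g>G(R'')$. Convexity then gives $P_g\subset\{y\le0\}$.

Let $m=\lfloor g\Lambda^{2/3}\rfloor$. Call a frame good if
$$\Sigma+B_1\subset\operatorname{conv}Y_m\subset\{y<\varepsilon\}.$$
In a good frame, $u_Y\ge m$ on $\Sigma$ by Lemma 2.1(b). By Lemmas 4.1 and 7.1, a frame is bad with probability at most $2e^{-c\Lambda^{2/3}}$.

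Put $\zeta=\#Y$ for a bad frame and $\zeta=0$ for a good one. For large $\Lambda$, the Cauchy–Schwarz inequality gives
$$\mathbb Ee^{\zeta/\sqrt\Lambda}\le1+\big(2e^{-c\Lambda^{2/3}}e^{C\sqrt\Lambda}\big)^{1/2}\le2.\tag{7.1}$$

*Step 2: a recursion.* Let $\rho_i=R-i(1-3\varepsilon)\eta$, and let $J$ be the last index with $\rho_J\ge r+\eta$. For $\theta\in\Theta$, let $T(\theta,i)$ be the first $j$ such that $A_j\subset\{z:z\cdot\nu_\theta\le\rho_i\}$. Thus $T(\theta,0)=0$.

Attach to $(\theta,i)$ the frame $\Phi_{\theta,\rho_i-(1-2\varepsilon)\eta}$. We claim that, for small $\gamma$ and large $C_0$, both independent of $\Lambda$,
$$T(\theta,i+1)\le\max_{\theta'\in\Theta,\ |\theta'-\theta|\le C_0\ell}T(\theta',i)+m+\zeta(\theta,i).\tag{7.2}$$

Let $j$ be the maximum on the right, and work in the coordinates of the frame. If $p$ is the slope of $\theta'$, the constraint $z\cdot\nu_{\theta'}\le\rho_i$ reads
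$$\rho_i-(1-2\varepsilon)\eta+\eta(y+px)\le\rho_i\sqrt{1+\eta p^2}.$$
It implies $y+px\le1-2\varepsilon+Rp^2/2$.

For $x^2\le2R(S+1)$, our choice of $\gamma$ and $C_0$ provides a slope within $\sqrt{2\varepsilon/R}$ of $x/R$. For larger $|x|$, the slopes chosen at the two endpoints force $y<-S$. Consequently,
$$\operatorname{conv}A_j\cap\{y\ge-S\}\subset\{-S\le y\le1-\varepsilon-x^2/2R\}\subset P.$$

If the frame is good, Lemma 2.2 with $D=\{y>-S\}$ gives $A_{j+m}\subset\{y<\varepsilon\}$. If it is bad, we use that $\theta\in E_n$: each step removes a point with maximal $y$, so $D$ is empty after $\#Y$ steps. The line $y=\varepsilon$ is $z\cdot\nu_\theta=\rho_{i+1}$, so (7.2) holds in both cases.

*Step 3: iteration.* By (7.1), (7.2) and Lemma 6.1, w.h.p.
$$\max_{\theta\in\Theta}T(\theta,J)\le J\big(m+C\sqrt\Lambda\big)\le\frac{g+C\Lambda^{-1/6}}{1-3\varepsilon}\,(R-r)\,n^{2/3},$$
where $C$ is independent of $\Lambda$. After this many steps, the sample lies in $B_{r+o(1)}$. This proves (5.2) once $G$ is known to be finite.

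For finiteness, repeat Steps 2 and 3 with every frame declared bad and $m=0$. This requires no information on the flow of $P$. Fix $\Lambda$, and take $s$ in Lemma 6.1 so small that $\mathbb Ee^{s\#Y}\le2$. We find that $A_j\subset B_{2R/3}$ after $O(n^{2/3})$ steps. Section 7.2 with $r=3R/4$ then gives $G(r-)<\infty$, and $R$ was arbitrary.

Finally, convex hull peeling itself belongs to Case 0. Comparing (5.1) and (5.2) with (1.1) identifies $G(R)=\alpha R^{1/3}$ in that case. ∎

## 8. Weak peeling with few directions

We prove Theorem 1.4. Write $k=k_n$ and $N=n/k$. The hypothesis gives $k^2=o(n)$.

Almost surely, each step removes at most $k$ points. W.h.p. every half of $B_r$ contains at least $nr^2$ points. Hence $N$ is admissible, and we may take a subsequential law $\mu$.

### 8.1. Counting removed points

Let $K$ be regular, with limit flow $h$, and fix $t_1<T$. Put $A=X_n\cap K$. For $j\le t_1N$ and $\theta\in E_n$, let $a(j,\theta)$ be the extreme point of $A_j$ in direction $\theta$. These are the points removed from $A_j$. By (1.4),
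$$a(j,\theta)\cdot\nu_\theta=h(j/N,\theta)+o(1)$$
uniformly, in probability. The counting measure of the pairs $(j/N,\theta)$, divided by $n$, converges weakly to $\Pi=dt\otimes\sigma$ on $[0,t_1]\times S^1$.

**Lemma 8.1.** *W.h.p. the map $(j,\theta)\mapsto a(j,\theta)$ is injective after deleting $o(n)$ pairs.*

*Proof.* The directions sharing an extreme point are consecutive, so it suffices to count coincidences between neighboring directions. Fix $L$. In each direction the support function decreases by at most $\operatorname{diam}K$ in total. Thus only $O(n/L)$ pairs have a decrement from step $j-1$ to step $j$ larger than $Lk/n$.

Given the points removed earlier, $A_j$ is a Poisson process in the remaining region. A coincidence across the gap $\delta_{n,i}$, with both decrements at most $Lk/n$, requires a point in a parallelogram of area $(Lk/n)^2/\sin\delta_{n,i}$ determined by the past. The expected number of these coincidences is at most
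$$t_1L^2k\sum_i1/\sin\delta_{n,i}=o(n).$$
Discard the $k$ pairs with $j=0$, and let $L\to\infty$. ∎

### 8.2. Identification of the law

By Minkowski's existence theorem, there is a body $W$ with $h_W''+h_W=\sigma$. For $x$ in a body $K$, the distance to the boundary is
$$d(x)=\min_\theta\big(h_K(\theta)-x\cdot\nu_\theta\big).$$

*Step 1: $\mu_v\le\sigma/v$.* Let $K=v^{-1}W+B_r$ be regular, which holds for a dense set of pairs $(v,r)$. Take $t_1<\min(T,r/2v)$, and put $e=h-h_K+vt$ on $[0,t_1]\times S^1$. Fix $0<\eta<r/2$ with $\Pi(e=-\eta)=0$.

When $d(x)<r$, the minimizing direction $\theta(x)$ is unique. Put $t(x)=(d(x)-\eta)/v$ and define the open set
$$D=\{x:0<t(x)<t_1,\ e(t(x),\theta(x))<-\eta\}.$$
For $x\in D$ we have $x\cdot\nu_{\theta(x)}>h(t(x),\theta(x))$. So w.h.p. every sample point $x$ in a fixed compact subset of $D$ equals some $a(j,\theta)$ with $j/N\le t(x)$. For this pair,
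$$h(j/N,\theta)\le h_K(\theta)-d(x)+o(1),\qquad\text{hence}\qquad e(j/N,\theta)\le-\eta+o(1).$$
Counting points gives $|D|\le\Pi(e\le-\eta)$.

The level set $\{d=s\}$ bounds $v^{-1}W+B_{r-s}$, so the coarea formula gives
$$|D|=\Pi(e<-\eta)+\int_{\{e<-\eta\}}v(r-vt-\eta)\,d\theta\,dt.$$
The relatively open set $\{e<-\eta\}$ must therefore be empty. Letting $\eta\downarrow0$ gives $h\ge h_K-vt$. By Lemma 3.1(c), $\mu_w\le\sigma/v+r\,d\theta$ for $w>v$. Now let $r\downarrow0$ and $v\uparrow w$.

*Step 2: $\mu_v\ge\sigma/v$.* Let $K=v^{-1}W$ be regular. Fix $w<v$, put $e=h-h_K+wt$, and choose $\eta>0$ with $\Pi(e=\eta)=0$. Now set $t(x)=(d(x)+\eta)/w$. Let $D_\varepsilon$ be the compact set of $x\in K$ such that $t(x)\le t_1$ and $e(t(x),\theta')\ge\eta-\varepsilon$ for some minimizing direction $\theta'$.

Suppose $e(j/N,\theta)>\eta+\varepsilon$, and let $x=a(j,\theta)$. Then $d(x)\le wj/N-\eta-\varepsilon+o(1)$, so $t(x)<j/N$. Thus $x$ is still present at time $t(x)$, and for a minimizing direction $\theta'$,
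$$h(t(x),\theta')\ge h_K(\theta')-d(x)-o(1).$$
Hence w.h.p. all such points lie in $D_\varepsilon$. Lemma 8.1 gives $\Pi(e>\eta+\varepsilon)\le|D_\varepsilon|$.

The length measure of an inner parallel body of $K$ is at most that of $K$. For polygons this holds because every side shortens, and the general case follows by approximation. The coarea formula therefore gives
$$|D_\varepsilon|\le(w/v)\,\Pi(e\ge\eta-\varepsilon).$$
Since $w<v$, letting $\varepsilon\downarrow0$ shows that $\Pi(e>\eta)=0$. It follows that $h\le h_K-wt$ on $\operatorname{supp}\sigma$.

Each gap of $\operatorname{supp}\sigma$ has length less than $\pi$. On the cone spanned by such a gap, the homogeneous extension of $h_K$ is linear and that of $h(t,\cdot)$ is sublinear. So $h\le h_K-wt$ holds on the gaps as well. Lemma 3.1(c) gives $\mu_{w'}\ge\sigma/v$ for $w'<w$. Letting $v$ and $w$ decrease to $w'$ proves the claim.

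*Step 3: no fattening.* We have shown that $\mu_v=\sigma/v$ along every subsequence. This law is invariant under $K_t\mapsto\lambda K_{t/\lambda^2}$. Since every body has a regular dilate, there is a $\mu$-flow from every body $K$.

Let $0\in\operatorname{int}K$, and let $u$ be the arrival time of this flow. The rescaled flows from $\lambda K$ have arrival times $\lambda^2u(x/\lambda)$. As $\lambda\to1$ from either side, these converge to $u(x)$ at each continuity point of $u$. Such points are dense because $u$ is lower semicontinuous. Thus $K$ does not fatten. ∎

## 9. Further remarks and some open problems

### 9.1. The crossover functions

We have no formula for $F_{\rm s}$ or $F_{\rm w}$, and we have not proved that they are continuous. The limiting flows are unique regardless. A formula for either function would determine $\alpha$, for which the simulations in [5] suggest the value $4/3$.

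### 9.2. General rules

We do not know which laws arise from sequences of rules, or whether any of them allows a body to fatten. Fattening does not occur in any case identified here.

### 9.3. Nonuniform samples and higher dimensions

The sliding argument of Section 4.2 uses translation invariance. For a nonconstant density, we expect the speed of a flat side to depend on the density along the whole side, which would make the limit nonlocal. The lemmas of Section 2 extend to convex cones in any dimension. The construction of the law is planar, since it relies on curvature being a single measure on the circle.

## References

1. L. Alvarez, F. Guichard, P.-L. Lions and J.-M. Morel, *Axioms and fundamental equations of image processing*, Arch. Rational Mech. Anal. 123 (1993).
2. G. Barles and P. E. Souganidis, *A new approach to front propagation problems: theory and applications*, Arch. Rational Mech. Anal. 141 (1998).
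3. A. Bou-Rabee and P. S. Morfe, *Hamilton-Jacobi scaling limits of Pareto peeling in 2D*, Probab. Theory Related Fields 188 (2024), 235–307; arXiv:2110.06016.
4. J. Calder, S. Esedoḡlu and A. O. Hero, *A Hamilton–Jacobi equation for the continuum limit of nondominated sorting*, SIAM J. Math. Anal. 46 (2014).
5. J. Calder and C. K. Smart, *The limit shape of convex hull peeling*, Duke Math. J. 169 (2020); arXiv:1805.08278.
6. K. Dalal, *Counting the onion*, Random Structures Algorithms 24 (2004).
7. R. Durier and C. Michelot, *Sets of efficient points in a normed space*, J. Math. Anal. Appl. 117 (1986).
8. W. Feller, *On second order differential operators*, Ann. of Math. 61 (1955).
9. M. Gage and R. S. Hamilton, *The heat equation shrinking convex plane curves*, J. Differential Geom. 23 (1986).
10. G. R. Grimmett and M. S. T. Piza, *Decay of correlations in random-cluster models*, Comm. Math. Phys. 189 (1997).
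11. B. F. Logan and L. A. Shepp, *A variational problem for random Young tableaux*, Adv. Math. 26 (1977).
12. K. Tso, *On an Aleksandrov–Bakel'man type maximum principle for second-order parabolic equations*, Comm. Partial Differential Equations 10 (1985).
13. A. M. Vershik and S. V. Kerov, *Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux*, Soviet Math. Dokl. 18 (1977).
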